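# The critical window of random graphs with coloured or correlated degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the coloured configuration model: every vertex has a prescribed number of half-edges of each colour, and half-edges are paired uniformly at random with half-edges of the conjugate colour. We determine the scaling limit of its component sizes and surpluses in the critical window. The limit is given by the excursions of an Aldous–Limic process, whose parameters are explicit functions of the Perron vector of the branching matrix. The degrees may be heavy-tailed, the matrix may be reducible, the number of colours may grow, and some colours may be arbitrarily rare. We deduce the critical behaviour of uniform multipartite graphs with given degrees, of uniform simple graphs with prescribed degree correlations, and of percolation on random lifts.

## 1. Introduction

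### 1.1. Overview

Near $p=1/n$, the largest components of the Erdős–Rényi graph $G(n,p)$ have of order $n^{2/3}$ vertices. Aldous [1] proved that their rescaled sizes converge to the excursion lengths of a Brownian motion with parabolic drift. Aldous and Limic [2] found the larger family of limits that arises in the presence of hubs.

For a random graph with given degrees, the phase transition was located by Molloy and Reed [22], and the critical window is now well understood. Nachmias and Peres [23] treated percolation on regular graphs, Riordan [25] bounded degrees, and Joseph [16] independent degrees with a finite third moment or a power law tail. Dhara, van der Hofstad, van Leeuwaarden and Sen [9, 10] handled deterministic degrees in both regimes, and Conchon-Kerjan and Goldschmidt [8] obtained metric limits for independent degrees.

In these models the two ends of an edge are asymptotically independent. In observed networks they are usually correlated (Newman [24]). One therefore prescribes more than the degrees: the numbers of edges between degree classes, the degree of each vertex towards each community, or the neighbourhood of each vertex up to some depth. All these constraints can be encoded by colouring the half-edges; see Söderberg [26] and Bordenave and Caputo [5].

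The threshold for such graphs is given by the spectral radius of a branching matrix. This was derived heuristically in [24, 26, 27] and proved for multipartite graphs by Gamarnik and Misra [12]; see also Maitra [20] for local limits and distances. Goltsev, Dorogovtsev and Mendes [13] argued that correlations may change the critical behaviour, and proposed spectral criteria under which they do not.

To our knowledge, the limit law in the critical window has been found in only one case with more than one colour, the bipartite configuration model (Clancy [6]). Multitype limit theorems are available for graphs with independent edges; see Bhamidi, Broutin, Sen and Wang [4] and Hu and Sun [14]. Our purpose is to solve the problem for prescribed degrees with any number of colours.

### 1.2. The present model

Let $\mathcal C$ be a finite set of colours with an involution $c\mapsto\bar c$. The vertex $v\in\{1,\dots,n\}$ carries $d_v(c)$ half-edges of colour $c$. Put
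$$|d_v|=\sum_c d_v(c),\qquad \ell_c=\sum_v d_v(c).$$
We suppose that $\ell_c=\ell_{\bar c}>0$, and that $\ell_c$ is even if $c=\bar c$. The multigraph $\mathcal G_n$ is obtained from a uniformly random pairing of all half-edges in which colour $c$ is always paired with colour $\bar c$. All these data may depend on $n$.

It is useful to allow auxiliary vertices. We fix $m_v\in\{0,1\}$ and define the *size* of a component as the sum of $m_v$ over its vertices. Its *surplus* is its number of edges, minus its number of vertices, plus one.

The *branching matrix* is
$$M(c,c')=\frac1{\ell_c}\sum_v d_v(\bar c)\big(d_v(c')-\mathbf 1_{c'=\bar c}\big).$$
Let $\rho$ be its spectral radius and $h\ge0$ a right eigenvector for $\rho$. Give a half-edge $x$ of colour $c$ the weight $h_x=h_c$, and define
$$w_v=\sum_c d_v(c)h_c,\qquad \alpha=\sum_v m_vw_v,\qquad \mu=\sum_c\ell_ch_ch_{\bar c},\qquad \beta=\sum_v\sum_{(x,y,z)}h_xh_yh_z .$$
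The last sum runs over ordered triples of distinct half-edges of $v$. We shall prove that the critical window is $|\rho-1|=O(\beta^{2/3}/\mu)$, and that inside it the component sizes divided by $\alpha\beta^{-1/3}$ converge in distribution.

With one colour, an exploration finds the vertices in degree-biased order. This order can be generated by exponential clocks [1, 2], and after Poissonization the exploration walk splits into a deterministic drift and a martingale (Joseph [16]). With several colours, the bias depends on the colour being explored, which in turn depends on the vertices already found. We attach a Poisson clock to every vertex and let the exploration control its speed. The main step is to show that the clocks *synchronize*: the clock of $v$ runs, up to a small error, at a speed proportional to $w_v$. Rare colours obey no law of large numbers, and we control them by a maximum principle.

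Several other ingredients have precedents. Continuous-time pairing was used by Janson and Luczak [15], Perron weights by Gamarnik and Misra [12], a distinguished type by Miermont [21], and one time parameter per type by Clancy, Konarovskyi and Limic [7].

Section 2 states the results and Section 3 describes the exploration. Synchronization is proved in Section 4. Sections 5, 6 and 7 deal with the walk, the surplus edges and the short cycles. Section 8 treats three special settings. Two technical lemmas are deferred to the Appendix.

## 2. Formulation of the main results

We distinguish a colour $a$ with $h_a>0$, normalize $h_a=1$, and label the vertices so that $w_1\ge w_2\ge\cdots$. Let
$$b=\beta^{1/3},\qquad \varepsilon=b^2/n .$$
Let $M_a$ be the matrix $M$ with column $a$ replaced by zeros. We assume that there is a number $\Lambda=\Lambda_n\ge1$ such that:

* **(H1)** $|\mathcal C|\le\Lambda$, $\ \sum_c\ell_c\le\Lambda n$, $\ \ell_a\ge n/\Lambda$ and $\alpha\ge n/\Lambda$;
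* **(H2)** for every $c$, $\ \sum_{c'}M(c,c')\le\Lambda$ and $\sum_vd_v(c)|d_v|^2\le\Lambda\ell_c\beta/n$;
* **(H3)** all entries of $g=\sum_{k\ge0}M_a^k\mathbf 1$ are at most $\Lambda$;
* **(H4)** $|\rho-1|\le\Lambda\varepsilon$, and $\Lambda^k\varepsilon\to0$ for every $k$.

On a first reading one may take $\Lambda$ constant. The parameters of the limit are given by a last assumption:

* **(H5)** $(\rho-1)\mu/b^2\to\lambda\in\mathbb R$ and $w_i/b\to\theta_i<\infty$ for every $i$. Moreover, with $\kappa=1-\sum_i\theta_i^3$, either $\kappa>0$ or $\sum_i\theta_i^2=\infty$.

By Lemma A.1, $\kappa\ge0$. Let $B$ be a standard Brownian motion and $E_1,E_2,\dots$ exponential variables of mean one, all independent. The Aldous–Limic process and its reflection are
$$W(s)=\sqrt\kappa B(s)+\lambda s-\frac{\kappa s^2}2+\sum_i\theta_i\big(\mathbf 1_{E_i\le\theta_is}-\theta_is\big),\qquad R(s)=W(s)-\inf_{[0,s]}W .$$
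Let $\gamma_1,\gamma_2,\dots$ be the excursion intervals of $R$, by decreasing length. Given $W$, let $P_1,P_2,\dots$ be independent Poisson variables with means $\int_{\gamma_j}R$. Write $l^2_\searrow$ for the space of nonincreasing nonnegative square-summable sequences, with the $l^2$ metric.

**Theorem 2.1.** *Assume (H1)–(H5), and multiply the component sizes of $\mathcal G_n$ by $b/\alpha$.*

1. *The ordered sequence of rescaled sizes converges in distribution in $l^2_\searrow$ to $(|\gamma_j|,\,j\ge1)$.*
2. *The point process of the pairs (rescaled size, surplus) converges in distribution to $\{(|\gamma_j|,P_j),\,j\ge1\}$, for the vague topology on $(0,\infty]\times\{0,1,\dots,\infty\}$.*

**Remark 2.1.** Assumption (H5) and the conclusions do not depend on the normalization of $h$. Assumption (H3) says that the branching process becomes subcritical when colour $a$ is removed. It cannot be dropped, as the disjoint union of two critical graphs with different colours shows.

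Let $\mathcal S_L$ be the event that $\mathcal G_n$ has no cycle of length at most $L$. Loops and double edges count as cycles, so $\mathcal S_2$ is the event that $\mathcal G_n$ is simple.

**Theorem 2.2.** *Assume (H1)–(H5) and fix $L$. If $\liminf\mathbb P(\mathcal S_L)>0$, then Theorem 2.1 also holds conditionally on $\mathcal S_L$. This is the case whenever, for all $1\le k\le L$,*
$$\operatorname{tr}M^k=O(1)\qquad\text{and}\qquad\sum_{c:\ \ell_c<n/\Lambda}M^k(c,c)\to0. \tag{2.1}$$

The assumptions are simpler when the set of colours is fixed.

**Corollary 2.3.** *Let $\mathcal C$ be fixed and normalize $h$ by $\sum_ch_c=1$. Suppose that:*

* *each $\ell_c/n$ converges in $(0,\infty)$, and $\liminf\alpha/n>0$ (the latter is automatic if all $m_v=1$);*
* *$M$ converges to a matrix with spectral radius $1$, of which $1$ is an algebraically simple eigenvalue;*
* *$\sum_v|d_v|^3=O(\beta)$, $\ \beta=o(n^{3/2})$, and (H5) holds.*

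*Then the conclusions of Theorem 2.1 hold for $\mathcal G_n$, and for $\mathcal G_n$ conditioned on $\mathcal S_L$, for every fixed $L$.*

**Remark 2.2.** Suppose that the empirical law of the vectors $d_v$ converges together with its third moments, and that $\lim\beta/n>0$. Then $\kappa=1$, the window has width $n^{-1/3}$, and the sizes are of order $n^{2/3}$. If instead $w_i\asymp(n/i)^{1/(\gamma-1)}$ with $\gamma\in(3,4)$, then $\kappa=0$ and the sizes are of order $n^{(\gamma-2)/(\gamma-1)}$. Mixed limits, with $0<\kappa<1$, are also covered.

**Remark 2.3.** Give the colour $(i,j)$ to half-edges going from part $i$ to part $j$, and take $L=2$. This yields the uniform multipartite graph of [12, 20]. With the colouring of [5, Section 4] and $L=2r+1$, one gets the uniform graph with prescribed tree-like neighbourhoods of depth $r$.

We turn to degree correlations. Fix degrees $d_1,\dots,d_n\ge1$ and a partition of the vertices into classes $V_i$. Let $G(n,\mathbf d,J)$ be uniform among the simple graphs with these degrees that have $J_{ij}$ edges between $V_i$ and $V_j$, edges inside a class being counted twice. When the classes are the sets of vertices of equal degree, $J$ is the *joint degree matrix*. Put
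$$\ell_i=\sum_{v\in V_i}d_v,\qquad \nu_i=\frac1{\ell_i}\sum_{v\in V_i}d_v(d_v-1),\qquad \widehat M(i,j)=\frac{J_{ij}\,\nu_j}{\ell_i}.$$
Let $\hat\rho$ be the spectral radius of $\widehat M$ and $\varphi\ge0$ a corresponding right eigenvector. Write $\varphi_v=\varphi_i$ for $v\in V_i$, and set
$$w_v=d_v\varphi_v,\quad \alpha=\sum_vd_v\varphi_v,\quad \mu=\sum_vd_v(d_v-1)\varphi_v^2,\quad \beta=\sum_vd_v(d_v-1)(d_v-2)\varphi_v^3. \tag{2.2}$$

**Theorem 2.4.** *In the assumptions above, replace the colours by the classes, $d_v(i)$ by $d_v\mathbf 1_{v\in V_i}$, and $(M,\rho,h)$ by $(\widehat M,\hat\rho,\varphi)$, and use the quantities (2.2). Suppose that (H1)–(H5) hold, that $\max_i\nu_i\le\Lambda$, and that (2.1) holds for $k=1,2$. Then the conclusions of Theorem 2.1 hold for $G(n,\mathbf d,J)$.*

*For a fixed number of classes, the assumptions of Corollary 2.3, read in the same way, suffice.*

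Thus correlations between finitely many degree classes affect the limit only through $\hat\rho$ and $\varphi$, even for power law degrees. The theorem also applies to joint degree matrices with unbounded degrees. For instance, suppose that the largest degree is $n^{o(1)}$ and that $n^{1-o(1)}$ vertices have a common degree $a\ge3$. Then (H1) and (H2) are automatic with $\Lambda=n^{o(1)}$.

Finally, let $G_0$ be a finite connected simple graph with minimum degree at least two, other than a cycle. Its random $N$-lift [3] has $N$ vertices above each vertex and an independent uniform perfect matching above each edge. The non-backtracking matrix of $G_0$, indexed by oriented edges, is irreducible [18]. Let $\hat\rho>1$ be its spectral radius and $\varphi$ its positive right eigenvector. With $\bar e$ the reversal of $e$, put
$$\alpha_0=\sum_e\varphi_e,\qquad\mu_0=\sum_e\varphi_e\varphi_{\bar e},\qquad\beta_0=\sum_{(e,e',e'')}\varphi_e\varphi_{e'}\varphi_{e''}.$$
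The last sum runs over ordered triples of distinct oriented edges with a common origin.

**Theorem 2.5.** *Keep each edge of the random $N$-lift independently with probability $p$, where $N^{1/3}(p\hat\rho-1)\to t\in\mathbb R$. Multiply the component sizes by $\beta_0^{1/3}\alpha_0^{-1}N^{-2/3}$. Then the conclusions of Theorem 2.1 hold with $\kappa=1$ and $\lambda=t\hat\rho\mu_0\beta_0^{-2/3}$.*

## 3. The exploration

We assume (H1)–(H5) in Sections 3–7 and in the Appendix.

### 3.1. Preliminary estimates

Replacing $\Lambda$ by $\max(\Lambda,\log(1/\varepsilon))$, we may suppose that $\Lambda\to\infty$. We write $x\preceq y$ if $x\le\Lambda^ky$ for all large $n$, where $k$ depends neither on $n$ nor on the vertex or colour considered. We write $O^*(y)$ for a number or vector of norm $\preceq y$. Thus $O^*(\varepsilon^r)=o(1)$ for every $r>0$.

By Markov's inequality, $\mathbb E|X|\preceq y$ implies that $|X|\preceq y$ with probability tending to one (w.h.p.). This holds simultaneously for $O(\Lambda)$ such variables.

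Assumption (H2) implies $n\le\Lambda b^3$. We shall often use the relations
$$\varepsilon n=b^2,\qquad \beta/n=\varepsilon b,\qquad 1/b\preceq\varepsilon,\qquad n/b^2\preceq b.$$
Let $\delta_v=1+|d_v|$ and $p_v=1/n+\sum_cd_v(c)/\ell_c$. By (H1) and (H2),
$$\sum_vd_v(c)\delta_v\preceq\ell_c,\qquad\sum_vd_v(c)\delta_v^2\preceq\varepsilon b\,\ell_c,\qquad\sum_v\delta_v^2\preceq n,\qquad\sum_v\delta_v^3\preceq b^3. \tag{3.1}$$
Consequently,
$$\max_v\delta_v\preceq b,\qquad\sum_vp_v\delta_v\preceq1,\qquad\sum_vp_v\delta_v^2\preceq\varepsilon b. \tag{3.2}$$

Put $\eta=1/(2\Lambda)$. Note that $1\le g_c\le\Lambda$ and $M_ag=g-\mathbf 1$.

**Lemma 3.1** (maximum principle). *Let $z\in[0,\infty)^{\mathcal C}$ satisfy $z_a\le K$. Suppose that for every $c$, either $z_c\le K$ or $(1-\eta)z_c\le(Mz)_c+K$. Then $\max_cz_c\le4\Lambda^2K$.*

*Proof.* Let $r=\max_cz_c/g_c$ be attained at $c$. If $z_c\le K$, then $r\le K$. Otherwise
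$$(1-\eta)rg_c\le r(M_ag)_c+M(c,a)z_a+K\le r(g_c-1)+2\Lambda K .$$
Since $\eta g_c\le1/2$, we get $r\le4\Lambda K$. ∎

The definition of $M$ gives $\ell_cM(c,c')=\ell_{c'}M(\bar c',\bar c)$. Hence, for any row vector $y$,
$$\text{if } z_c=y_{\bar c}/\ell_c\text{ for all }c,\quad\text{then}\quad(yM)_{\bar c}=\ell_c(Mz)_c. \tag{3.3}$$
In particular, $\pi_c=\ell_ch_{\bar c}$ satisfies $\pi M=\rho\pi$ and $\pi\cdot h=\mu$.

For large $n$ we have $\rho\ge1-\eta$, so Lemma 3.1 gives $\max_ch_c\preceq1$. Thus $w_v\preceq\delta_v$ and $\alpha\preceq n$. The number $\omega=\sum_c\pi_c\ge\ell_a$ satisfies $n\preceq\omega\preceq n$. Let $m=\sum_vm_v$. Since $\alpha^2\le m\sum_vw_v^2$, we also have $n\preceq m\le n$.

### 3.2. A construction of $\mathcal G_n$ from Poisson clocks

Let $\Pi_0,\Pi_1,\dots$ be independent Poisson processes of rate one, and let $E_v$ be the first point of $\Pi_v$. We build the graph in continuous time $s\ge0$. Initially no vertex is discovered. A half-edge is *active* if it is unpaired and its vertex has been discovered. Let $A_c(s)$ be the number of active half-edges of colour $c$.

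Fix an order on the half-edges in which *those of colour $a$ come last*. The first active half-edge is called *current*, and the *mode* is its colour. If no half-edge is active, the mode is $\circ$. For $c\in\mathcal C\cup\{\circ\}$, let $u_c(s)$ be $\omega/b$ times the time spent in mode $c$ during $[0,s]$. Write $u=(u_c)_{c\in\mathcal C}$, a row vector. Define
$$T_c=\frac{u_{\bar c}}{\ell_c},\qquad T_\circ=\frac{u_\circ}m,\qquad \tau_v=\sum_{c}d_v(c)T_c+m_vT_\circ,\qquad \Gamma(s)=\sum_{c}\int_0^s\big(A_c-\mathbf 1_{c=\bar c}\big)\,dT_c .$$
Sums over $c$ always run over $\mathcal C$. Put $N_v=\Pi_v(\tau_v)$ and $S=\Pi_0(\Gamma)$. The graph evolves as follows.

* A jump of $N_v$ is a *call* of $v$. At its first call, $v$ is discovered. If the mode is $c\ne\circ$, the current half-edge is then paired with a uniform half-edge of colour $\bar c$ of $v$. Later calls of $v$ are said to be *repeated* and have no effect.
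* At a jump of $S$, the current half-edge is paired with another active half-edge of the conjugate colour, chosen uniformly. This creates a *surplus edge*.

Between jumps, $\tau_v$ and $\Gamma$ grow linearly, so these rules define the process inductively. This is the random time change representation of a Markov chain [11, Section 6.4]. The processes $N_v$ and $S$ have compensators $\tau_v$ and $\Gamma$.

In mode $c$, every admissible partner of the current half-edge is chosen at the same rate $\omega/(b\ell_c)$. We are therefore revealing a copy of $\mathcal G_n$. In mode $\circ$, a new component is started from a uniform undiscovered vertex with $m_v=1$. Hence, given the graph, the components of positive size appear in size-biased order. The surplus of a component is the number of jumps of $S$ during its exploration.

### 3.3. The weighted walk

Define
$$H=A\cdot h,\qquad Z=H-\alpha T_\circ,\qquad V=\sum_vm_v\mathbf 1_{N_v\ge1}.$$
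We have $H\ge0$, and $T_\circ$ is continuous and increases only when $H=0$. Therefore
$$\inf_{[0,s]}Z=-\alpha T_\circ(s). \tag{3.4}$$
The components, apart from isolated vertices, are thus explored during the maximal intervals on which the running infimum of $Z$ is constant.

**Theorem 3.2.** *Jointly, each coordinate in the Skorokhod topology on $[0,\infty)$,*
$$\Big(\frac Zb,\ \frac{bV}\alpha,\ S\Big)\xrightarrow{(d)}\Big(W,\ \mathrm{id},\ \Pi_0\Big(\int_0^{\cdot}R\Big)\Big),$$
*where $\Pi_0$ is independent of $W$.*

To deduce Theorem 2.1 we use two known results. The first is [2, Proposition 14]. If $\kappa>0$ or $\sum\theta_i^2=\infty$, then $W(s)\to-\infty$ in probability, $\mathbb P(R(s)=0)=0$ for $s>0$, and the longest excursion starting after $s$ tends to $0$ in probability as $s\to\infty$. Let $\Xi$ be the point process of the pairs (left endpoint, length) of the excursions. It follows that:

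* the first coordinates of $\Xi$ are unbounded;
* for each $(s,y)\in\Xi$, the lengths attached to earlier points add up to $s$;
* the largest length attached to a point after $s$ tends to $0$ in probability.

The second result is [1, Proposition 15]. Put random masses in size-biased order, and form the point process of the pairs (sum of the preceding masses, mass). Suppose it converges vaguely in distribution on $[0,\infty)\times(0,\infty)$ to a point process with these three properties. Then the ordered masses converge in distribution in $l^2_\searrow$ to the ordered second coordinates of the limit.

*Proof of Theorem 2.1.* We may suppose that the convergence in Theorem 3.2 is almost sure. The running infimum $I$ of $W$ is continuous, and by (3.4), $-\alpha T_\circ/b\to I$ locally uniformly.

If $s$ lies in no open excursion interval, then by Lemma B.1 $I$ is not constant near $s$. So, for large $n$, mode $\circ$ occurs in any given neighbourhood of $s$. On the other hand, $R$ is bounded away from $0$ on compact subintervals of an open excursion interval, again by Lemma B.1. On such a subinterval $H>0$ for large $n$, and mode $\circ$ does not occur.

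Hence, on bounded time intervals, the exploration intervals of non-vanishing length converge to the excursion intervals. A component explored during $[l,r]$ has size $V(r)-V(l-)$, and the preceding components have total size $V(l-)$. Since $bV/\alpha\to\mathrm{id}$, the size-biased point process converges to $\Xi$. This proves part 1.

The surpluses $S(r)-S(l)$ converge to the increments of $\Pi_0(\int_0^\cdot R)$ over the excursions, which have the law of the $P_j$. It remains to exclude large components found late. Fix $x>0$ which is almost surely not an excursion length. The number of components of rescaled size above $x$ is, for large $n$, at least the number of excursions longer than $x$. By part 1 it converges in law to that number. The two numbers are therefore equal w.h.p., which proves part 2. ∎

Theorem 3.2 is proved in the next three sections.

## 4. Synchronization of the clocks

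Fix $s_0>0$. All estimates below are uniform in $s\in[0,s_0]$.

### 4.1. No clock runs fast

Let $D_c=\sum_vd_v(c)\mathbf 1_{N_v\ge1}$ be the number of discovered half-edges of colour $c$, and let
$$\sigma=s_0\wedge\inf\{s: D_c(s)>\eta\ell_c\text{ for some }c\}.$$
Before $\sigma$, the compensator $\tilde A_c$ of $A_c$ satisfies
$$d\tilde A_c\le(du\,M)_c-(1-\eta)\,du_c+\ell_c\,dT_\circ. \tag{4.1}$$
Indeed, in mode $c'$ the vertex $v$ is called at rate $d_v(\bar c')\,du_{c'}/\ell_{c'}$, and a call creates at most $d_v(c)-\mathbf 1_{c=\bar c'}$ active half-edges of colour $c$. In mode $c$, first calls remove the current half-edge at rate $(1-D_{\bar c}/\ell_c)\,du_c$. Surplus edges can only decrease $A_c$, and the last term bounds the contribution of mode $\circ$.

**Lemma 4.1.** *There is a constant $k_0$ such that the stopping time*
$$\zeta=\sigma\wedge\inf\Big\{s:\max_{c\in\mathcal C}T_c(s)\ge\Lambda^{k_0}/b\Big\}$$
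*equals $s_0$ w.h.p.*

*Proof.* Let $z_c=\mathbb ET_c(\sigma)$. Every $u_c$, including $u_\circ$, is at most $\omega s_0/b$. So $T_a\preceq1/b$ and $T_\circ\preceq1/b$ deterministically. Since $\mathbb EA_{\bar c}(\sigma)\ge0$, (4.1) and (3.3) give
$$(1-\eta)z_c\le(Mz)_c+\mathbb ET_\circ(\sigma).$$
By Lemma 3.1, $z_c\preceq1/b$ for all $c$. It follows that $\mathbb E\tau_v(\sigma)\preceq\delta_v/b$, and by (3.1),
$$\mathbb ED_c(\sigma)\preceq\ell_c/b. \tag{4.2}$$
Hence $\mathbb P(\sigma<s_0)\preceq1/b$, which tends to $0$. Markov's inequality applied to $\sum_cT_c(\sigma)$ completes the proof. ∎

Up to time $\zeta$ we have the deterministic bounds
$$T_c\preceq1/b,\qquad u_c\preceq\ell_c/b,\qquad\tau_v\preceq\delta_v/b. \tag{4.3}$$

### 4.2. The active half-edges

Write $e_c$ for the unit vectors of $\mathbb R^{\mathcal C}$, and let $d_\circ=\sum_vm_vd_v$. The *nominal increment* of a call of $v$ is $d_v-e_c-e_{\bar c}$ in mode $c$, and $d_v$ in mode $\circ$. For a first call, it is the true increment of $A$. The sum of the nominal increments of all calls has compensator
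$$u(M-\mathrm{Id})+T_\circ d_\circ. \tag{4.4}$$

**Lemma 4.2.** *W.h.p., $A=u(M-\mathrm{Id})+T_\circ d_\circ+O^*(b)$, and for all $c$,*
$$V=\sum_vm_v\tau_v+O^*(b),\qquad D_c=\sum_vd_v(c)\tau_v+O^*(b).$$
*Moreover $\mathbb ES(\zeta)\preceq b$.*

*Proof.* By (4.3),
$$\mathbb E(N_v(\zeta)-1)_+=\mathbb E\int_0^\zeta\mathbf 1_{N_v\ge1}\,d\tau_v\preceq(\delta_v/b)^2 .$$
Therefore $\mathbb E\sum_v\delta_v(N_v(\zeta)-1)_+\preceq b$. By (4.2),
$$\mathbb ES(\zeta)\le\sum_c\mathbb E\big[D_c(\zeta)T_c(\zeta)\big]\preceq n/b^2\preceq b.$$
So, at a cost $O^*(b)$, we may ignore the surplus edges and count every repeated call as if it were a first call. Each of the processes then becomes a sum over calls, to which a call of $v$ contributes $O(\delta_v)$. The martingale part of such a sum has predictable bracket $O(\sum_v\delta_v^2\tau_v)\preceq b^2$ at time $\zeta$. We conclude by Doob's inequality and Lemma 4.1. ∎

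The priority rule of Section 3.2 keeps the colours other than $a$ from accumulating. Let $F=\sum_{c\ne a}g_cA_c$.

**Lemma 4.3.** *W.h.p. $F\preceq b$. Moreover, $\sum_c\mathbb E\int_0^\zeta F\,du_c\preceq b^2$.*

*Proof.* When $F>0$, the mode is a colour $c\ne a$. Before $\zeta$, (4.1) then shows that the compensator of $F$ satisfies
$$d\tilde F\le\big(g_c-1-(1-\eta)g_c\big)\,du_c\le-\tfrac12\,du_c. \tag{4.5}$$
Now $F^2=2\int F_-\,dF+\sum(\Delta F)^2$. So, for every stopping time $t\le\zeta$,
$$\mathbb EF(t)^2+\sum_c\mathbb E\int_0^tF\,du_c\le\mathbb E\sum_{s\le\zeta}(\Delta F(s))^2\preceq\sum_v\frac{\delta_v^3}b+\mathbb ES(\zeta)\preceq b^2 .$$
The choice $t=\zeta$ gives the second claim. Stopping when $F$ first exceeds $x$ gives $\mathbb P(\sup_{[0,\zeta]}F>x)\preceq b^2/x^2$, and hence the first. ∎

### 4.3. The key estimates

**Proposition 4.4.** *W.h.p., $A=O^*(b)$, $\ T_\circ\preceq b/n$, and*
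$$u(s)=\frac sb\,\pi+O^*(b).$$
*Equivalently, $T_c(s)=sh_c/b+O^*(b/\ell_c)$ for every $c$.*

*Proof.* Take the scalar product of the first estimate of Lemma 4.2 with $h$. Since $|\rho-1|\,u\cdot h\preceq\varepsilon n/b=b$, we get
$$H=\alpha T_\circ+O^*(b).$$
In mode $\circ$ we have $H=0$, so $\alpha T_\circ\preceq b$. This bound extends to all times, because $T_\circ$ is continuous and is constant in the other modes. Thus $T_\circ\preceq b/n$, $u_\circ\preceq b$ and $A_a\le H\preceq b$. With Lemma 4.3, this gives $A=O^*(b)$.

Lemma 4.2 now yields $u(M-\mathrm{Id})=O^*(b)$. The same estimate holds for $s\pi/b$, and hence for $y=u(s)-s\pi/b$. Looking at the coordinates other than $a$, we find $y(\mathrm{Id}-M_a)=y_ae_a+O^*(b)$. By (H3),
$$y=y_a\,e_a(\mathrm{Id}-M_a)^{-1}+O^*(b).$$
The coordinates of $y$ add up to $-u_\circ=O^*(b)$. Those of $e_a(\mathrm{Id}-M_a)^{-1}$ are nonnegative and add up to $g_a\in[1,\Lambda]$. So $y_a=O^*(b)$, and then $y=O^*(b)$. ∎

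Put
$$x_v=w_v/b,\qquad q_c=h_c+h_{\bar c},\qquad \xi_v=\sup_{s\le s_0}|\tau_v(s)-sx_v| .$$

**Corollary 4.5.** *W.h.p. the following estimates hold:*
$$V(s)=\frac{s\alpha}b+O^*(b),\qquad D_c(s)=\frac{s\ell_cq_c}b+O^*(b), \tag{4.6}$$
$$\sum_v\delta_v^2\xi_v\preceq\varepsilon b^2,\qquad\max_v\xi_v\preceq\varepsilon^{1/3}, \tag{4.7}$$
$$\sum_vx_v\sup_{s\le s_0}\big|(\tau_v(s)-E_v)_+-(sx_v-E_v)_+\big|\preceq\varepsilon. \tag{4.8}$$

*Proof.* Proposition 4.4 gives $\xi_v\preceq bp_v$ for all $v$. Then (4.6) follows from Lemma 4.2, (3.2) and Lemma A.1(a). The first part of (4.7) follows from (3.2). By (4.3) we also have $\xi_v\preceq\delta_v/b$, so $\xi_v^3\preceq\delta_v^2\xi_v/b^2\preceq\varepsilon$.

Finally, for some constant $k$, the sum in (4.8) is $\preceq\sum_v\delta_vp_v\mathbf 1_{E_v\le\Lambda^k\delta_v/b}$. The mean of this last sum is $\preceq\sum_v\delta_v^2p_v/b\preceq\varepsilon$. ∎

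In particular $bV(s)/\alpha=s+O^*(\varepsilon)$ w.h.p., which settles the second coordinate in Theorem 3.2.

## 5. Convergence of the walk

**Proposition 5.1.** *$(Z/b,\Pi_0)$ converges in distribution to $(W,\Pi_0)$, where $W$ is independent of $\Pi_0$.*

*Proof.* Choose $k_n\to\infty$ so slowly that $k_n\le\Lambda$ and $\sum_{v\le k_n}x_v^3\to1-\kappa$. Call a vertex *heavy* if $v\le k_n$, and *light* otherwise. Let $\chi=\sum_c\ell_ch_cq_c^2$. By Lemma A.1,
$$\sum_{v>k_n}x_v^4\to0,\qquad\sum_{v>k_n}x_v^3-\frac\chi{b^3}\to\kappa. \tag{5.1}$$

The *score* of a call is the scalar product of its nominal increment with $h$. It equals $w_v-q_c$ in mode $c$ and $w_v$ in mode $\circ$. By (4.4), the sum of all scores has compensator $(\rho-1)u\cdot h+\alpha T_\circ$. Let $Y$ be the compensated sum of the scores of all calls of light vertices. Let $Q_c$ count the repeated calls made in mode $c$.

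The process $H$ is the sum of the scores of the first calls, up to $O^*(S)$. The scores of the repeated calls add up to $\sum_vw_v(N_v-1)_+-\sum_cq_cQ_c$. By Proposition 4.4 and (4.3), w.h.p. $\Gamma\preceq1$, hence $S\preceq1$. Also $\sum_{v\le k_n}(N_v+\tau_v)\preceq1$ w.h.p. Therefore, w.h.p.,
$$Z=(\rho-1)u\cdot h+\sum_cq_cQ_c-\sum_{v>k_n}w_v(N_v-1)_++Y+\sum_{v\le k_n}w_v\big(\mathbf 1_{N_v\ge1}-\tau_v\big)+O^*(1). \tag{5.2}$$

We study the five terms in turn. We write $o_P(1)$ for a process that tends to $0$ uniformly on $[0,s_0]$ in probability. By Lenglart's inequality, a martingale is $o_P(1)$ as soon as its predictable bracket is.

*The linear drift.* By Proposition 4.4 and (H5),
$$\frac{(\rho-1)\,u\cdot h}b=\frac{(\rho-1)\mu}{b^2}\,s+O^*(\varepsilon)=\lambda s+o_P(1).$$

*The terms $Q_c$.* The compensator of $Q_{\bar c}$ is $\int D_c\,dT_c$. By (4.6), (4.3), Proposition 4.4 and an integration by parts, w.h.p.
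$$\int_0^sD_c\,dT_c=\frac{q_c}b\int_0^sr\,d(\ell_cT_c)(r)+O^*(1)=\frac{\ell_ch_cq_c}{2b^2}\,s^2+O^*(1).$$
The martingale part of $\sum_cq_cQ_c$ has bracket $\preceq n/b^2\preceq b$. Hence
$$\frac1b\sum_cq_cQ_c(s)=\frac{\chi s^2}{2b^3}+o_P(1). \tag{5.3}$$

*Repeated calls of light vertices.* The compensator of $(N_v-1)_+$ is $(\tau_v-E_v)_+$. For large $n$ we have $x_v\le1$ for all light $v$. By (4.8), the martingale part of $\sum_{v>k_n}x_v(N_v-1)_+$ thus has bracket at most
$$\sum_{v>k_n}x_v^2(s_0x_v-E_v)_++o_P(1).$$
The mean of this sum is at most $s_0^2\sum_{v>k_n}x_v^4$, so the martingale part is $o_P(1)$. By (4.8) again, the compensator is, up to $o_P(1)$,
$$\sum_{v>k_n}x_v(sx_v-E_v)_+=\int_0^s\sum_{v>k_n}x_v^2\,\mathbf 1_{E_v\le rx_v}\,dr .$$
The integrand is a sum of independent variables. Its mean is $r\sum_{v>k_n}x_v^3+O(\sum_{v>k_n}x_v^4)$, and its variance is at most $s_0\sum_{v>k_n}x_v^5$. So
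$$\sum_{v>k_n}x_v(N_v(s)-1)_+=\frac{s^2}2\sum_{v>k_n}x_v^3+o_P(1). \tag{5.4}$$
By (5.1), the difference between (5.3) and (5.4) is $-\kappa s^2/2+o_P(1)$.

*The martingale $Y$.* Its bracket is
$$\langle Y\rangle=\sum_cT_c\sum_{v>k_n}d_v(c)(w_v-q_c)^2+T_\circ\sum_{v>k_n}m_vw_v^2 .$$
By Proposition 4.4 and (3.1), replacing $T_c$ by $sh_c/b$ and $T_\circ$ by $0$ costs $O^*(\varepsilon b^2)$. For a heavy vertex,
$$\sum_cd_v(c)h_c(w_v-q_c)^2=w_v^3+O^*(b^2).$$
Lemma A.1(b) therefore gives $\langle Y/b\rangle(s)\to\kappa s$ in probability. The jumps of $Y/b$ are bounded by $x_{k_n+1}+O^*(1/b)$, which tends to $0$. The martingale central limit theorem [11, Theorem 7.1.4] yields $Y/b\to\sqrt\kappa B$ in distribution.

We also need independence. Fix $k$ and reveal $\Pi_0,\dots,\Pi_k$ at time $0$. Once $k_n\ge k$, the clocks of the light vertices are independent of this information. So $Y$ is still a martingale with the same bracket. The preceding convergence thus holds conditionally on any event of positive probability determined by $\Pi_0,\dots,\Pi_k$. Consequently,
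$$(Y/b,\Pi_0,\dots,\Pi_k)\xrightarrow{(d)}(\sqrt\kappa B,\Pi_0,\dots,\Pi_k),$$
with $B$ independent of the clocks.

*The heavy vertices.* By (4.7), $\tau_i(s)=\theta_is+o_P(1)$ for each fixed $i$. Hence, in probability for the Skorokhod topology,
$$\sum_{i\le k}x_i\big(\mathbf 1_{N_i\ge1}-\tau_i\big)\longrightarrow\sum_{i\le k}\theta_i\big(\mathbf 1_{E_i\le\theta_is}-\theta_is\big).$$
The other heavy vertices contribute
$$\sum_{k<v\le k_n}x_v\big(\mathbf 1_{N_v\ge1}-\tau_v\wedge E_v\big)-\sum_{k<v\le k_n}x_v(\tau_v-E_v)_+ .$$
Put $r_{k,n}=\sum_{k<v\le k_n}x_v^3$. The first sum is a martingale whose bracket is at most $s_0r_{k,n}+o_P(1)$, by (4.7). By (4.8), the second is bounded by $o_P(1)$ plus a variable of mean at most $s_0^2r_{k,n}$. Since $r_{k,n}\to\sum_{i>k}\theta_i^3$, both sums tend to $0$ uniformly in probability when $n\to\infty$ and then $k\to\infty$. The same bounds apply to the tail of the series defining $W$.

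Inserting the five limits in (5.2) proves the proposition. ∎

## 6. Study of the surplus edges

A rare colour has a small denominator $\ell_c$, so the bound $A=O^*(b)$ does not show that it creates few surplus edges. We use the maximum principle once more.

**Lemma 6.1.** *For every colour $c$, $\ \mathbb E\int_0^\zeta F\,dT_c\preceq\varepsilon$.*

*Proof.* Let $y_c=\mathbb E\int_0^\zeta F\,du_c$. For $c\ne a$, the product formula gives
$$0\le\mathbb E\big[F(\zeta)A_c(\zeta)\big]=\mathbb E\int_0^\zeta F\,d\tilde A_c+\mathbb E\int_0^\zeta A_c\,d\tilde F+\mathbb E\sum_{s\le\zeta}\Delta F\,\Delta A_c .$$
Since $F=0$ in mode $\circ$, (4.1) bounds the first term by $(yM)_c-(1-\eta)y_c$. The second term is nonpositive by (4.5), because $A_c>0$ implies $F>0$.

Consider the third term. At a call of $v$ we have $|\Delta F|\preceq\delta_v$. Moreover $|\Delta A_c|\le d_v(c)+1$ in mode $c$, and $|\Delta A_c|\le d_v(c)$ in the other modes. A surplus edge changes $A_c$ only in modes $c$ and $\bar c$, where such edges appear at rate at most $du_c+du_{\bar c}$. By (4.3) and (3.1), the third term is
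$$\preceq\frac1b\Big(\sum_vd_v(c)\delta_v^2+\sum_vd_v(\bar c)\delta_v+\ell_c\Big)\preceq\varepsilon\ell_c .$$

Let $z_c=y_{\bar c}/\ell_c$, which is the quantity to be bounded. By (3.3),
$$(1-\eta)z_c\le(Mz)_c+O^*(\varepsilon)\qquad\text{for }c\ne\bar a.$$
By Lemma 4.3, $z_a$ and $z_{\bar a}$ are $\preceq b^2/\ell_a\preceq\varepsilon$. Lemma 3.1 gives the result. ∎

*End of the proof of Theorem 3.2.* Since $h_a=1$, we have $|H-A_a|\preceq F$. By Lemma 6.1 and (4.3), w.h.p.
$$\Big|\Gamma(s)-\int_0^sH\,dT_a\Big|\preceq\sum_c\int_0^{s_0}(F+1)\,dT_c\preceq\varepsilon .$$
By Proposition 4.4, $bT_a(s)=s+o_P(1)$. By (3.4) and Proposition 5.1, $H/b$ converges to $R$, jointly with $(Z/b,\Pi_0)$. As $R$ has countably many discontinuities, $\Gamma$ converges locally uniformly to $\int_0^\cdot R$ in this joint limit. This function is continuous and strictly increasing, so the jump times of $S=\Pi_0(\Gamma)$ converge as well. ∎

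## 7. Study of the graph without short cycles

We now prove Theorem 2.2. As in the one-colour case [16, 10], the point is that $\mathcal S_L$ is asymptotically independent of the exploration. We obtain this from a switching argument, which needs no lower bound on the $\ell_c$. In this section the exponents hidden in $\preceq$ may depend on $L$.

### 7.1. Asymptotic independence

The probability that $k$ given disjoint pairs of half-edges, with colours $(c_j,\bar c_j)$, all belong to the pairing is at most $\prod_j(2k/\ell_{c_j})$. Hence, for $k\le L$, the expected number of cycles of length $k$ through $v$ is at most
$$(2k)^k\sum_{c,c'}d_v(c)\,M^{k-1}(c,c')\,\frac{d_v(\bar c')}{\ell_{c'}}\preceq\delta_vp_v. \tag{7.1}$$
By (3.2), the sum of (7.1) over the vertices with $\delta_v>\varepsilon^{1/2}b$ is $\preceq\varepsilon^{1/2}$. So w.h.p. no cycle of length at most $L$ contains such a vertex.

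**Lemma 7.1.** *Uniformly over the events $\mathcal E$ determined by the exploration up to time $s_0$,*
$$\mathbb P(\mathcal E\cap\mathcal S_L)-\mathbb P(\mathcal E)\,\mathbb P(\mathcal S_L)\to0.$$

*Proof.* Let $\mathcal G'$ be a copy of $\mathcal G_n$ independent of the exploration. Go through the pairs $\{x,y\}$ formed by time $s_0$, in order, and modify the pairing of $\mathcal G'$ as follows. If it currently contains $\{x,x'\}$ and $\{y,y'\}$ with $x'\ne y$, replace them by $\{x,y\}$ and $\{x',y'\}$. After each step, the pairing is uniform among those containing the pairs treated so far. We may therefore take the final pairing to be $\mathcal G_n$. Every edge of $\mathcal G'$ between vertices undiscovered at time $s_0$ is then an edge of $\mathcal G_n$.

If $\mathcal G'$ has a cycle of length at most $L$, choose one by a rule depending only on $\mathcal G'$. Outside an event of probability $o(1)$, its vertices satisfy $\delta_v\le\varepsilon^{1/2}b$. By independence and (4.3), the probability that one of them is discovered by time $\zeta$ is $\preceq\varepsilon^{1/2}$. Thus
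$$\mathbb P(\mathcal G_n\in\mathcal S_L,\ \mathcal G'\notin\mathcal S_L)\to0.$$
The two graphs have the same law, so $\mathbb P(\mathcal G_n\notin\mathcal S_L,\ \mathcal G'\in\mathcal S_L)$ has the same value. The lemma follows, since $\mathcal G'$ is independent of $\mathcal E$. ∎

### 7.2. End of the proof of Theorem 2.2

If $\liminf\mathbb P(\mathcal S_L)>0$, Lemma 7.1 shows that Theorem 3.2 holds conditionally on $\mathcal S_L$. Given the graph, the order of the components is still size-biased. The proof of Theorem 2.1 therefore applies without change.

Now assume (2.1), and call $c$ *rare* if $\ell_c<n/\Lambda$. The expected number of $k$-cycles using colour $c$ is at most $(2k)^kM^k(c,c)$. So w.h.p. no cycle of length at most $L$ uses a rare colour, and the number $X$ of the other such cycles has bounded mean. We claim that for every fixed $j$,
$$\mathbb E[X(X-1)\cdots(X-j+1)]=(\mathbb EX)^j+o(1). \tag{7.2}$$

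Both sides are sums over $j$-tuples of possible cycles. For vertex-disjoint tuples the summands agree up to a uniform factor $1+o(1)$, since $n/\Lambda\to\infty$. On the right, the computation (7.1) restricted to non-rare colours shows that the other tuples contribute $\preceq\sum_v(\delta_v^2/n)^2\preceq\varepsilon^2$.

On the left, the union of such a tuple is a multigraph with $r$ vertices, of degrees $f_1,\dots,f_r\ge2$, and $e>r$ edges. There are boundedly many possible shapes. By (3.1) and (3.2), the expected number of copies of each is
$$\preceq n^{-e}\prod_{i=1}^r\sum_v\delta_v^{f_i}\preceq n^{r-e}b^{2e-2r}=\varepsilon^{e-r}.$$
This proves (7.2). Along any subsequence on which $\mathbb EX$ converges, $X$ thus has a Poisson limit. Hence $\liminf\mathbb P(\mathcal S_L)>0$. ∎

## 8. Three special settings

### 8.1. A fixed set of colours

*Proof of Corollary 2.3.* Let $M^\infty$ be the limit of $M$. Then $\rho\to1$. Since the eigenvalue $1$ is simple, $h$ and $\pi/n$ converge to right and left eigenvectors $h^\infty$ and $\pi^\infty$. Algebraic simplicity gives $\pi^\infty\cdot h^\infty>0$. So $\mu\asymp n$, and there is a colour $a$ with $\pi^\infty_ah^\infty_a>0$.

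We claim that $M^\infty_a$ has spectral radius less than $1$. Otherwise $M^\infty_af=f$ for some nonzero $f\ge0$, that is,
$$M^\infty f=f+f_aM^\infty(\cdot,a).$$
Multiplying by $\pi^\infty$ gives $f_a\pi_a^\infty=0$. Hence $f_a=0$ and $M^\infty f=f$. So $f$ is a multiple of $h^\infty$, contradicting $h_a^\infty>0$.

After dividing $h$ by $h_a$, assumptions (H1)–(H3) therefore hold with a large constant $\Lambda$. Assumption (H4) follows from (H5), $\mu\asymp n$ and $\beta=o(n^{3/2})$. No colour is rare and $M$ is bounded, so (2.1) holds. Theorems 2.1 and 2.2 apply. ∎

### 8.2. Prescribed degree correlations

*Proof of Theorem 2.4.* For each class $i$, introduce two conjugate colours $i$ and $i^*$. A vertex $v\in V_i$ has $d_v$ half-edges of colour $i$, and $m_v=1$. For each edge required between $V_i$ and $V_j$, add an auxiliary vertex with $m_v=0$ and two half-edges, of colours $i^*$ and $j^*$.

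The resulting multigraph is the subdivision of a multigraph with degrees $\mathbf d$ and edge counts $J$. The two have the same component sizes and surpluses. The latter is simple exactly on $\mathcal S_4$, and every simple graph arises from
$$\prod_vd_v!\ \prod_{i<j}J_{ij}!\ \prod_i2^{J_{ii}/2}(J_{ii}/2)!$$
pairings. Conditioning on $\mathcal S_4$ thus gives $G(n,\mathbf d,J)$.

The only nonzero entries of the branching matrix are $M(i,j^*)=J_{ij}/\ell_i$ and $M(j^*,j)=\nu_j$. Hence
$$\rho=\sqrt{\hat\rho},\qquad h_i=\varphi_i,\qquad h_{i^*}=\nu_i\varphi_i/\rho .$$
Auxiliary vertices contribute neither to $\alpha$ nor to $\beta$, which are therefore given by (2.2). With $\mu$ as in (2.2), we have $\sum_c\ell_ch_ch_{\bar c}=2\mu/\rho$, and
$$(\rho-1)\frac{2\mu}\rho=(1+o(1))(\hat\rho-1)\mu .$$
Furthermore,
$$g_i=2\sum_{k\ge0}(\widehat M_a^k\mathbf 1)_i,\qquad g_{i^*}\le1+\nu_ig_i .$$
The total number of vertices lies between $n$ and $(1+\Lambda)n$, and $\beta\ge n/\Lambda$. So (H1)–(H4) hold with $\Lambda$ replaced by a fixed power of $2\Lambda$. Auxiliary vertices have weight $O^*(1)=o(b)$, so (H5) holds with the same $\lambda$ and $\theta$.

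Odd powers of $M$ have zero diagonal, and $M^{2k}(i,i)=M^{2k}(i^*,i^*)=\widehat M^k(i,i)$. Thus (2.1) holds with $L=4$, and Theorem 2.2 applies.

For a fixed number of classes, the argument of Section 8.1 applies to $\widehat M$, with the left eigenvector $\pi_i=\ell_i\nu_i\varphi_i$. The $\nu_j$ are bounded because $\ell_j\nu_j=\sum_i\ell_i\widehat M(i,j)$. ∎

### 8.3. Random lifts

*Proof of Theorem 2.5.* Condition on the number $Np_e=Np_{\bar e}$ of retained edges above each edge $e$. W.h.p. $|p_e-p|\le N^{-2/5}$ for all $e$, so it suffices to treat deterministic sequences with this property.

For each oriented edge $e$, introduce conjugate colours $e$ and $e^*$. A vertex of the lift has $m_v=1$, and has one half-edge of colour $e$ for each $e$ leaving its projection. Above the edge $\{e,\bar e\}$ we add auxiliary vertices with $m_v=0$:

* $Np_e$ vertices with two half-edges, of colours $e^*$ and $\bar e^*$;
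* for each of these two colours, $N(1-p_e)$ vertices with a single half-edge.

This coloured configuration model has the component sizes and surpluses of the percolated lift.

Let $\widehat M$ be the non-backtracking matrix. Then $M(e,\bar e^*)=p_e$ and $M(\bar e^*,e')=\widehat M(e,e')$, and the other entries vanish. By monotonicity of the spectral radius, $\rho^2=p\hat\rho+O(N^{-2/5})$. The limit of $M$ is irreducible with spectral radius $1$. With a suitable normalization, $h_e\to\varphi_e$ and $h_{\bar e^*}\to\hat\rho\varphi_e$. Consequently,
$$\alpha\sim N\alpha_0,\qquad\beta\sim N\beta_0,\qquad\mu\sim2N\hat\rho\mu_0 .$$
Here $\beta_0>0$, since $G_0$ has a vertex of degree at least three. The degrees are bounded, so all $\theta_i$ vanish. Finally $(\rho-1)\mu/b^2\to t\hat\rho\mu_0\beta_0^{-2/3}$. Corollary 2.3 gives the result. ∎

### 8.4. Open questions

Assumption (H2) fails when a hub of degree of order $b$ forms a class by itself. Theorem 2.4 thus covers heavy-tailed degrees grouped into classes, but not their exact joint degree matrix. That case remains open.

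When the limiting Perron eigenvalue is multiple, we expect interacting coalescents such as those of Konarovskyi and Limic [17] to appear. It would also be natural to extend Theorem 2.1 to the components viewed as metric spaces.

## Appendix A. The cubic identities

Recall that $q_c=h_c+h_{\bar c}$ and $\chi=\sum_c\ell_ch_cq_c^2$.

**Lemma A.1.**

(a) *For every $c$, $\ \sum_vd_v(c)w_v=\ell_cq_c+O^*(b^2)$.*

(b) *Both $\sum_vw_v^3-\chi$ and $\sum_{v,c}d_v(c)h_c(w_v-q_c)^2$ equal $\beta+O^*(b^2)$.*

(c) *$\sum_i\theta_i^3\le1$, and $\sum_{v>k_n}w_v^4=o(b^4)$ whenever $k_n\to\infty$.*

*Proof.* The equation $(Mh)_{\bar c}=\rho h_{\bar c}$ reads $\sum_vd_v(c)w_v=\ell_c(h_c+\rho h_{\bar c})$. Since $|\rho-1|\ell_c\preceq b^2$, this gives (a).

By inclusion–exclusion and (a),
$$\begin{aligned}\beta&=\sum_v\Big(w_v^3-3w_v\sum_cd_v(c)h_c^2+2\sum_cd_v(c)h_c^3\Big)\\&=\sum_vw_v^3-\sum_c\ell_c\big(h_c^3+3h_c^2h_{\bar c}\big)+O^*(b^2).\end{aligned}$$
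The last sum over $c$ equals $\chi$, by the symmetry $c\leftrightarrow\bar c$. Expanding the square and using (a) again,
$$\sum_{v,c}d_v(c)h_c(w_v-q_c)^2=\sum_vw_v^3-2\chi+\chi+O^*(b^2).$$
This proves (b).

Let $h^*=\max_ch_c\preceq1$. A vertex with $w_v\ge6h^*$ contributes at least $w_v(w_v-h^*)(w_v-2h^*)\ge w_v^3/2$ to $\beta$. The first of these bounds gives $\sum_i\theta_i^3\le1$. In particular $\theta_i\to0$, so $w_{k_n+1}=o(b)$. The second gives
$$\sum_{v>k_n}w_v^4\le2\beta\,w_{k_n+1}+n(6h^*)^4=o(b^4).\qquad∎$$

## Appendix B. The excursions of the limit

**Lemma B.1.** *Let $I$ be the running infimum of $W$. Almost surely, the open excursion intervals of $R$ are the maximal open intervals on which $I$ is constant, and $R$ is bounded away from $0$ on their compact subintervals.*

*Proof.* We first show that for fixed $0<t_1<t_2<t_3$, the variable
$$U=\inf_{[t_2,t_3]}W-\inf_{[0,t_1]}W$$
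has no atom. If $\kappa>0$, condition on the $E_i$ and on the increments of $B$ outside $[t_1,t_2]$. Then $U$ is a constant plus $\sqrt\kappa\,(B(t_2)-B(t_1))$.

If $\kappa=0$, then $\sum\theta_i^2=\infty$, so all $\theta_i$ are positive and $\sum\theta_i=\infty$. Let $\mathcal J$ be the set of indices $i$ with $E_i/\theta_i\in(t_1,t_2]\cup(t_3,\infty)$. Since $\mathbb P(i\in\mathcal J)\to1$, we have $\sum_{i\in\mathcal J}\theta_i=\infty$ almost surely. Condition on $\mathcal J$ and on $(E_i)_{i\notin\mathcal J}$. Then $U$ is a constant plus the convergent series
$$\sum_{i\in\mathcal J}\theta_i\big(\mathbf 1_{E_i\le\theta_it_2}-\theta_it_2\big).$$
The indicators are independent, with success probabilities asymptotic to $\theta_i(t_2-t_1)$. By Lévy's theorem [19], a convergent series of independent variables has no atom if the product of the largest atoms of its terms is zero. That is the case here.

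So almost surely $U\ne0$ for all rational triples. Suppose that $I$ is constant on $(l,r)$, and take rationals $l<t_1<t_2<t_3<r$. Then $U=\inf_{[t_2,t_3]}R\ge0$, so this infimum is positive.

Conversely, suppose that $I$ is not constant on $(l,r)$. Since $W$ has no negative jumps, $I$ is continuous, and it reaches uncountably many levels for the first time within $(l,r)$. One of these times is a continuity point of $W$, and $R$ vanishes there. ∎

## References

[1] D. Aldous (1997). Brownian excursions, critical random graphs and the multiplicative coalescent. *Ann. Probab.* 25.

[2] D. Aldous and V. Limic (1998). The entrance boundary of the multiplicative coalescent. *Electron. J. Probab.* 3.

[3] A. Amit and N. Linial (2002). Random graph coverings I: general theory and graph connectivity. *Combinatorica* 22.

[4] S. Bhamidi, N. Broutin, S. Sen and X. Wang. Scaling limits of random graph models at criticality: universality and the basin of attraction of the Erdős–Rényi random graph. arXiv:1411.3417.

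[5] C. Bordenave and P. Caputo (2015). Large deviations of empirical neighborhood distribution in sparse random graphs. *Probab. Theory Related Fields* 163.

[6] D. Clancy, Jr. Near-critical bipartite configuration models and their associated intersection graphs. arXiv:2410.11975.

[7] D. Clancy, Jr., V. Konarovskyi and V. Limic. Degree corrected stochastic block model: excursion representation. arXiv:2409.18894.

[8] G. Conchon-Kerjan and C. Goldschmidt (2023). The stable graph: the metric space scaling limit of a critical random graph with i.i.d. power-law degrees. *Ann. Probab.* 51.

[9] S. Dhara, R. van der Hofstad, J. S. H. van Leeuwaarden and S. Sen (2017). Critical window for the configuration model: finite third moment degrees. *Electron. J. Probab.* 22.

[10] S. Dhara, R. van der Hofstad, J. S. H. van Leeuwaarden and S. Sen (2020). Heavy-tailed configuration models at criticality. *Ann. Inst. Henri Poincaré Probab. Stat.* 56.

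[11] S. N. Ethier and T. G. Kurtz (1986). *Markov Processes: Characterization and Convergence.* Wiley.

[12] D. Gamarnik and S. Misra (2015). Giant component in random multipartite graphs with given degree sequences. *Stoch. Syst.* 5.

[13] A. V. Goltsev, S. N. Dorogovtsev and J. F. F. Mendes (2008). Percolation on correlated networks. *Phys. Rev. E* 78.

[14] W. Hu and W. Sun. Perron–Wright asymptotics and critical component processes for inhomogeneous random graphs. arXiv:2610.23003.

[15] S. Janson and M. J. Luczak (2009). A new approach to the giant component problem. *Random Structures Algorithms* 34.

[16] A. Joseph (2014). The component sizes of a critical random graph with given degree sequence. *Ann. Appl. Probab.* 24.

[17] V. Konarovskyi and V. Limic (2021). Stochastic block model in a new critical regime and the interacting multiplicative coalescent. *Electron. J. Probab.* 26.

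[18] M. Kotani and T. Sunada (2000). Zeta functions of finite graphs. *J. Math. Sci. Univ. Tokyo* 7.

[19] P. Lévy (1931). Sur les séries dont les termes sont des variables éventuelles indépendantes. *Studia Math.* 3.

[20] N. Maitra. Multipartite random graphs with given degrees: local limit, revisiting the giant, distances. arXiv:2607.16911.

[21] G. Miermont (2008). Invariance principles for spatial multitype Galton–Watson trees. *Ann. Inst. Henri Poincaré Probab. Stat.* 44.

[22] M. Molloy and B. Reed (1995). A critical point for random graphs with a given degree sequence. *Random Structures Algorithms* 6.

[23] A. Nachmias and Y. Peres (2010). Critical percolation on random regular graphs. *Random Structures Algorithms* 36.

[24] M. E. J. Newman (2002). Assortative mixing in networks. *Phys. Rev. Lett.* 89.

[25] O. Riordan (2012). The phase transition in the configuration model. *Combin. Probab. Comput.* 21.

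[26] B. Söderberg (2003). Random graphs with hidden color. *Phys. Rev. E* 68.

[27] A. Vázquez and Y. Moreno (2003). Resilience to damage of graphs with degree correlations. *Phys. Rev. E* 67.
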